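\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}

\title{The finite $4$-connected-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $k$-connected-homogeneous ($k$-CH) if its automorphisms induce all isomorphisms between its connected induced subgraphs on at most $k$ vertices. Devillers, Fawcett, Praeger and Zhou divided the finite $4$-CH graphs into five classes and classified two of them. We complete the classification. For girth $4$ we list the graphs explicitly. This amounts to determining all vertex-transitive graphs of girth $4$ whose local action is $3$-transitive. For girth $3$ with no induced $4$-cycles and at least three maximal cliques on a vertex, we prove that exactly eleven types of stabiliser amalgam give $4$-CH graphs. They come from $G_2(2)$, $G_2(4)$, ${}^3D_4(q)$ with $q\leq 4$, $\J_2$ and $\M_{12}$, and only the last gives $5$-CH graphs.
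\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{homogeneous} when every isomorphism between two of its finite induced subgraphs is the restriction of an automorphism. There are very few finite examples \cite{Gar76}. Imposing the condition only on subgraphs of order at most $5$ gives no new finite graphs \cite{Cam80}, and order at most $4$ gives just two \cite{Buc}.

A richer class arises if we consider only connected subgraphs. Call a graph \emph{$k$-connected-homogeneous}, or \emph{$k$-CH}, if the condition holds for connected induced subgraphs on at most $k$ vertices. The locally finite graphs that are $k$-CH for every $k$ were found by Gardiner \cite{Gar78} and Enomoto \cite{Eno}. At the other extreme, the $3$-CH graphs include all $2$-arc-transitive graphs; see \cite{LZ} for their general theory. Thus $k=4$ is the first value for which one can hope for a classification.

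Devillers, Fawcett, Praeger and Zhou \cite{DFPZ} began this classification. Write $c_2$ for the number of common neighbours of two vertices at distance $2$. They determined the $4$-CH graphs that are locally connected, and those that are locally disconnected with girth $3$ and $c_2>1$. Three classes were left: girth $4$, girth at least $5$, and girth $3$ with $c_2=1$.

We begin with girth $4$. We call a graph $\Gamma$ \emph{locally $3$-transitive} if it is vertex-transitive and $\Aut(\Gamma)_u$ is $3$-transitive on the neighbourhood $\Gamma(u)$. The graphs below are described in \S\ref{s:graphs}.

\begin{thm}\label{thm:girth4}
Let $\Gamma$ be a connected locally finite graph with girth $4$ and valency $n\geq 3$. Then $\Gamma$ is $4$-CH if and only if it is locally $3$-transitive, and this holds if and only if $\Gamma$ is one of the following.
\begin{itemize}
\item[(i)] $K_{n,n}$ or $K_2\times K_{n+1}$.
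\item[(ii)] The coset graph of a binary linear code of length $n$ with minimum distance at least $5$ and a $3$-transitive automorphism group.
\item[(iii)] The point-hyperplane non-incidence graph of $\PG_d(2)$, where $n=2^d$.
\item[(iv)] The Hadamard graph of the Sylvester matrix of order $n=2^d\geq 8$, or of the Hadamard matrix of order $n=12$.
\item[(v)] The incidence graph of the $2$-$(11,5,2)$ design $(n=5)$, or the hexacode graph $(n=6)$.
\item[(vi)] The Gewirtz graph, its bipartite double, or its fourfold cover $(n=10)$.
\item[(vii)] The Higman--Sims graph or its bipartite double $(n=22)$.
\end{itemize}
\end{thm}

The codes in (ii) include the zero and repetition codes, Reed--Muller codes, and codes of length $22$, $23$ and $24$ derived from the Golay code; compare \cite{IP}.

The study of such graphs goes back to Cameron \cite[Theorems 4.4 and 4.5]{Cam75}, who restricted the parameters when $c_2>2$ and settled the case where the local action contains $A_n$. For $c_2=2$, Bamberg, Devillers, Fawcett and Praeger \cite{BDFP} treated $4$-homogeneous local actions, under hypotheses which make the graph a quotient of a cube. Bipartite graphs with $c_2=2$ have also been studied as semibiplanes \cite{Bau}, and by coset enumeration for small valency \cite{GM}. We do not claim that any graph in Theorem \ref{thm:girth4} is new. The main difficulty is to show that local actions with socle $\PSL_2(q)$ give no further examples.

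Next let $\Gamma$ be locally $(t+1)\cdot K_s$ with $s,t\geq 2$ and $c_2=1$. For this class \cite{DFPZ} gives two $4$-CH examples and some partial results. Call the vertices \emph{points} and the maximal cliques \emph{lines}. Every example has infinitely many finite $4$-CH covers, so a classification must be in terms of the stabilisers. We say that $\Gamma$ has \emph{type} $X$ if $\Aut(\Gamma)$ is flag-transitive and the stabilisers of an incident point $x$ and line $\ell$ form the same amalgam as two maximal parabolic subgroups $X_x$, $X_\ell$ of $X$ in characteristic $p$ (see Theorem \ref{thm:DS}).

\begin{thm}\label{thm:thick}
Let $\Gamma$ be a finite connected locally $(t+1)\cdot K_s$ graph with $s,t\geq 2$ and $c_2=1$. Then $\Gamma$ is $4$-CH if and only if it has one of the following eleven types.
\[
\begin{array}{lll}
(s,t)&X&O_p(X_x)\\ \hline
(2,2)&G_2(2)&2^{1+4}\\
(2,2)&\M_{12}{:}2&4^2.2^2\\
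(2,4)&\J_2,\ \J_2{:}2&2^{1+4}\\
(4,4)&G_2(4){:}2&4^{1+4}\\
(2,8)&{}^3D_4(2),\ {}^3D_4(2){:}3&2^{1+8}\\
(3,27)&{}^3D_4(3),\ {}^3D_4(3){:}3&3^{1+8}\\
(4,64)&{}^3D_4(4){:}2,\ {}^3D_4(4){:}6&4^{1+8}
\end{array}
\]
Each of these pairs $(s,t)$ occurs for infinitely many graphs.
\end{thm}

The closest earlier result is that of van Bon and Stellmacher \cite{vBS}, who determined the amalgams of thick locally $6$-arc-transitive graphs. It does not cover our situation: the Hall--Janko near octagon has a $4$-CH point graph, but its incidence graph is not locally $6$-arc-transitive. Combining our theorems with \cite{DFPZ} gives the full classification.

\begin{cor}\label{cor:all}
A finite connected graph is $4$-CH if and only if it is one of the following.
\begin{itemize}
\item[(i)] A cycle, $K_n$, $K_{m[r]}$, $K_n\Box K_n$, the Schl\"afli graph, the McLaughlin graph, or the point graph of $Q_4(3)$ or of $Q_5^-(q)$ with $q\leq 4$.
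\item[(ii)] A graph listed in Theorem $\ref{thm:girth4}$.
\item[(iii)] A graph with one of the types in Theorem $\ref{thm:thick}$.
\item[(iv)] The line graph of a connected $4$-arc-transitive graph with valency $n\in\{3,4,5\}$ and local action $S_n$.
\item[(v)] A $3$-arc-transitive, locally $3$-transitive graph with girth at least $5$.
\end{itemize}
\end{cor}

Part (v) is just a translation of the definition. This class contains covers of $K_{n,n}$ of arbitrarily large girth for every $n\geq3$, and we do not attempt to list its members. We also obtain the exact answer, $A=6$, to \cite[Problem 1.10]{DFPZ}.

\begin{cor}\label{cor:5}
A graph satisfying the hypotheses of Theorem $\ref{thm:thick}$ is $5$-CH if and only if it has the type $\M_{12}{:}2$ listed there. There are infinitely many such graphs, and none is $6$-CH.
\end{cor}

Our approach to girth $4$ is to transport neighbourhoods around quadrangles. Either the resulting permutations are trivial and the graph is a coset graph, or they are encoded by one element $\lambda$ of a finite field $\F_q$. Walks of length $4$ then yield a quadratic equation for $\lambda$ and force $q\in\{3,4,5,9\}$. Section \ref{s:prelim} collects definitions and quoted results. We treat $c_2=2$ in \S\ref{s:rect}, prove Theorem \ref{thm:girth4} in \S\ref{s:girth4}, and prove Theorem \ref{thm:thick} and the corollaries in \S\ref{s:thick}. The proofs depend on the classification of the finite simple groups.

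\section{Preliminaries}\label{s:prelim}

\subsection{Notation and definitions}

Our graph notation follows \cite{DFPZ}, and our group notation follows \cite{Atlas}. In particular, $\Gamma_i(u)$ is the set of vertices at distance $i$ from $u$. For $G\leq\Aut(\Gamma)$, let $G_u^{[i]}$ be the pointwise stabiliser of the ball of radius $i$ about $u$. Permutations written as functions are composed from right to left.

A \emph{rectagraph} is a connected triangle-free graph with $c_2=2$. If it has valency $n$, then its order lies between $1+n+\binom n2$ and $2^n$ (see \cite[\S1.13]{BCN}). An automorphism fixing a vertex and all of its neighbours is trivial. The \emph{universal cover} $\tilde\Gamma$ of a rectagraph $\Gamma$ is the $1$-skeleton of the universal cover of the complex obtained by filling in the quadrangles. It is a bipartite rectagraph to which all automorphisms of $\Gamma$ lift. A non-trivial deck transformation moves every vertex a distance of at least $5$.

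\subsection{Families of graphs}\label{s:graphs}

The graph $K_2\times K_{n+1}$ is $K_{n+1,n+1}$ minus a perfect matching. The \emph{coset graph} of a code $C\leq\F_2^n$ is the quotient of the cube $Q_n$ by $C$. The \emph{Hadamard graph} of a Hadamard matrix $(h_{ij})$ has vertices $\pm r_i$, $\pm c_j$, where $\delta r_i$ is adjacent to $\delta h_{ij}c_j$ for $\delta=\pm1$.

The \emph{hexacode graph} is the distance-transitive graph on $36$ vertices with intersection array $\{6,5,4,1;1,2,5,6\}$. Its vertex stabiliser is $\PGL_2(5)$. The \emph{Gewirtz graph} and the \emph{Higman--Sims graph} are the unique strongly regular graphs with parameters $(56,10,0,2)$ and $(100,22,0,6)$. Their vertex stabilisers are $\PGaL_2(9)$ and $\M_{22}{:}2$. See \cite{BCN} for all of these. The \emph{fourfold cover} of the Gewirtz graph is its universal cover (see Lemma \ref{l:gew}).

\subsection{Classification theorems}

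\begin{thm}[{see \cite[\S\S7.3, 7.4]{Cam99}}]\label{thm:3t}
A finite $3$-transitive group $H$ of degree $n$ is one of the following.
\begin{itemize}
\item[(i)] A group with $\PSL_2(q)\leq H\leq\PGaL_2(q)$, where $n=q+1$.
\item[(ii)] $A_n$ or $S_n$ with $n\geq6$, or $\M_n$ with $n\in\{11,12,23,24\}$.
\item[(iii)] $\M_{11}$ with $n=12$, or $\M_{22}$ or $\M_{22}{:}2$ with $n=22$.
\item[(iv)] $\mathrm{AGL}_d(2)$ with $n=2^d\geq8$, or $2^4{:}A_7$ with $n=16$.
\end{itemize}
\end{thm}

The $4$-transitive groups are $S_4$, $S_5$ and those in (ii). A point stabiliser is soluble in (i), and is otherwise almost simple with $2$-transitive socle. We also use the fact that an almost simple group has at most two inequivalent faithful $2$-transitive actions of a given degree.

\begin{thm}[\cite{Kan85}]\label{thm:kan}
Up to complementation, a non-trivial symmetric design with a $2$-transitive group is the point-hyperplane design of $\PG_{d-1}(r)$ with $d\geq3$, or has parameters $(11,5,2)$ or $(176,50,14)$, or has $4^j$ points and block size $2^{j-1}(2^j-1)$ with $j\geq2$. In the first case the group contains $\PSL_d(r)$, or is $A_7$ on $15$ points.
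\end{thm}

For the rest of this section, $\Delta$ is a finite connected bipartite graph with valencies at least $3$, and $G\leq\Aut(\Delta)$ preserves the bipartition and has $2$-transitive local actions. Let $\{x,\ell\}$ be an edge and $E:=G_x^{[1]}\cap G_\ell^{[1]}$.

\begin{thm}[Thompson--Wielandt; see \cite{vB}]\label{thm:TW}
There is a prime $p$ such that either $E$ is a $p$-group, or we can write $\{x,\ell\}=\{y,z\}$ where $E=G_z^{[2]}$ and $G_y^{[2]}$ is a $p$-group.
\end{thm}

\begin{thm}[\cite{DS,Gol}]\label{thm:DS}
Let $p$ be a prime and $Q_y:=O_p(G_y)$. Suppose that for each $y\in\{x,\ell\}$ we have $C_{G_y}(Q_y)\leq Q_y$, and there is a subgroup $Q_y\leq G_y^*\unlhd G_y$ such that
\begin{itemize}
\item $G_y^*/Q_y$ is $\SL_2(q_y)$ or $\PSL_2(q_y)$ for a power $q_y$ of $p$, and
\item $G_y=G_y^*G_{x\ell}$, and $G_y^*\cap G_{x\ell}$ is the normaliser of a Sylow $p$-subgroup of $G_y^*$.
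\end{itemize}
Then the amalgam $(G_x,G_\ell,G_{x\ell})$ has type $X$, where either
\begin{itemize}
\item[(i)] $X$ is a group of Lie type $\PSL_3$, $\mathrm{PSp}_4$, $\mathrm{PSU}_4$, $G_2$ or ${}^3D_4$, possibly extended by automorphisms, acting on its generalised polygon; or
\item[(ii)] $X$ is $G_2(2)'$, $\M_{12}$, $\M_{12}{:}2$, $\J_2$, $\J_2{:}2$ or the Thompson group $\mathrm{Th}$.
\end{itemize}
\end{thm}

Here \emph{type $X$} means isomorphic to the parabolic amalgam of $X$. For $\J_2$, $\J_2{:}2$ and $\mathrm{Th}$ we require only that each pair $(G_y,G_{x\ell})$ is isomorphic to its counterpart in $X$.

We need some standard properties of the amalgams in (ii); see \cite{Gol,DS,Del,vBe,Atlas}. Put $Z_y:=\Omega_1(Z(Q_y))$. In every case $Q_y$ is transitive on $\Delta(z)\setminus\{y\}$ for $z\in\Delta(y)$, and we can write $\{x,\ell\}=\{\alpha,\beta\}$ so that the following hold.
\begin{itemize}
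\item[(A1)] For $G_2(2)'$, the graph $\Delta$ is cubic, $Q_\alpha\simeq4^2$ and $Q_\beta\simeq4\circ Q_8$.
\item[(A2)] For $\M_{12}$ and $\M_{12}{:}2$ $(p=2)$ and for $\mathrm{Th}$ $(p=3)$, the graph $\Delta$ has valency $p+1$ and $G_y/Q_y\simeq\GL_2(p)$. The groups $Z_\beta<Z_\alpha<V_\beta:=\langle Z_y:y\in\Delta(\beta)\rangle$ are elementary abelian of orders $p$, $p^2$, $p^3$, and $G_\alpha/Q_\alpha$ is faithful on $Z_\alpha$. The largest $i$ with $Z_\alpha\leq G_\alpha^{[i]}$ is $3$ if $p=2$, and $5$ if $p=3$. For $\M_{12}$ we have $Q_\beta\simeq2^{1+4}$, and for $\mathrm{Th}$ we have $|Q_\alpha|=3^9$.
\item[(A3)] No element of $\M_{12}{:}2\setminus\M_{12}$ centralises a subgroup of $\M_{12}$ of order $16$.
\item[(A4)] For $\J_2$, we have $G_\beta=2^{1+4}{:}A_5$ and $G_\alpha=2^{2+4}{:}(3\times S_3)$, with valencies $5$ and $3$. Each $Q_y$ is special, $G_y$ is irreducible on $Q_y/Z_y$, and $Z_\beta<Z_\alpha$. The groups $Q_y$ are the same for $\J_2{:}2$, and in both cases $G_\beta^{[1]}=Q_\beta$.
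\end{itemize}

\section{Rectagraphs}\label{s:rect}

In this section $\Gamma$ is a locally $3$-transitive rectagraph with valency $n\geq3$, and $G=\Aut(\Gamma)$.

\subsection{Transport around quadrangles}

For an arc $(u,v)$, let $\pi_{uv}:\Gamma(u)\to\Gamma(v)$ send $v$ to $u$, and send $w\neq v$ to the fourth vertex of the quadrangle on $w,u,v$. Fix a set $\Omega$ of size $n$. A \emph{frame} is a pair $F=(u,f)$ where $f:\Omega\to\Gamma(u)$ is a bijection. For $g\in\mathrm{Sym}(\Omega)$ and $a\in\Omega$, put
\[Fg:=(u,fg),\qquad Fm_a:=(f(a),\pi_{u,f(a)}f).\]
Then $m_a^2=1$ and $gm_a=m_{g(a)}g$. Let $H^F:=f^{-1}G_u^{\Gamma(u)}f$. Since $G_{uv}$ commutes with $\pi_{uv}$,
\begin{equation}\label{e:stab}
(H^F)_a=(H^{Fm_a})_a.
\end{equation}
For $a\neq b$, the frames $Fm_am_b$ and $Fm_bm_a$ are based at the same vertex. So there is a permutation $\sigma^F_{ab}$, which fixes $a$ and $b$, such that $Fm_am_b=Fm_bm_a\sigma^F_{ab}$. The definitions give
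\begin{equation}\label{e:hol}
\sigma^{Fg}_{ab}=g^{-1}\sigma^F_{g(a)g(b)}g,\qquad \sigma^{Fm_a}_{ab}=(\sigma^F_{ab})^{-1}.
\end{equation}
Also $\sigma^{Fh}_{ab}=\sigma^F_{ab}$ for $h\in H^F$, so $\sigma^F_{ab}$ centralises $(H^F)_{ab}$. Permutations of this kind underlie the wrapping number of Pasini and Pica \cite{PP}. We call $\Gamma$ \emph{flat} if they are all trivial. The flat case is treated in the same spirit as in \cite{BDFP}.

\begin{lemma}\label{l:flat}
If $\Gamma$ is flat, then Theorem $\ref{thm:girth4}$(ii) holds.
\end{lemma}

\begin{proof}
The $m_a$ commute, so $\tilde\Gamma=Q_n$. Let $C$ be the deck group, and let $N\leq\F_2^n{:}S_n$ be the group of lifts of elements of $G$. Then $C\unlhd N$. Each vertex stabiliser $N_v$ maps isomorphically onto a $3$-transitive subgroup of $2$-power index in the image $\bar N\leq S_n$. By inspection of Theorem \ref{thm:3t}, such a subgroup has the same socle $S$ as $\bar N$.

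The socles of the $N_v$ therefore generate a group which has image $S$, contains $S\leq N_0$, and is transitive on the vectors of even weight. Hence $N$ contains all translations of even weight. If some $c\in C$ were not a translation, then its commutator with a suitable translation of weight $2$ would be a translation in $C$ of weight $2$ or $4$, which is impossible. So $C$ is an $N_0$-invariant linear code with minimum distance at least $5$.
\end{proof}

Now let $\Omega=\F_q\cup\{\infty\}$, where $q$ is a power of the prime $p$. Let $h_{ab}(\lambda)$ be the conjugate of $z\mapsto\lambda z$ by an element of $\PGL_2(q)$ taking $(\infty,0)$ to $(a,b)$. Call $F$ \emph{admissible} if $\PSL_2(q)\leq H^F\leq\PGaL_2(q)$. An admissible frame has \emph{curvature} $\lambda$ if $\sigma^F_{ab}=h_{ab}(\lambda)$ for all $a\neq b$.

\begin{lemma}\label{l:curv}
Suppose that $\Gamma$ is not flat. Then $n=q+1$ for a prime power $q$, and some frame has curvature $\lambda\in\F_q\setminus\{0,1\}$. If $F$ has curvature $\lambda$, then so does $Fg$ for $g\in\PGL_2(q)$, while $Fm_a$ has curvature $\lambda^{-1}$. Further, $\lambda$ and $\lambda^{-1}$ are conjugate under $\Aut(\F_q)$.
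\end{lemma}

\begin{proof}
Let $H=H^F$. If $\sigma_{ab}^F(c)\neq c$, then $H_{abc}$ fixes a fourth point. This excludes Theorem \ref{thm:3t}(ii) and (iii). In case (iv), the only further fixed point is $a+b+c$, so $\sigma^F_{ab}(c)=a+b+c$ for all $c\neq a,b$. The same observation shows that $H_a$ determines the affine structure. By \eqref{e:stab}, $\sigma^F_{ab}$ is therefore affine. It agrees with a non-trivial translation on $n-2>n/2$ points, so it cannot fix $a$, a contradiction. Thus admissible frames exist.

Let $F=(u,f)$ be admissible. We claim that $Fm_\infty$ is admissible. There is a permutation $g$ fixing $\infty$ and $0$ for which $Fm_\infty g$ is admissible. By \eqref{e:stab}, $g$ normalises the translation group, so it is $\F_p$-linear. Let $T$ be the group of multiplications by non-zero squares. As $T$ spans $\F_q$ over $\F_p$, it suffices to show that $g$ normalises $T$.

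Now $g^{-1}Tg\leq\mathrm{\Gamma L}_1(q)$. An element of $\mathrm{\Gamma L}_1(q)$ whose field automorphism has order $e>1$ has order at most $e(q^{1/e}-1)$, and this is less than $|T|$ unless $q=9$. So let $q=9$. If $H\geq\PGL_2(9)$, then $T$ is the Frattini subgroup of $H_{\infty0}$, and we are done. Otherwise $H=\M_{10}$. The setwise stabiliser $W$ of the quadrangle on $f(\infty),u,f(0)$ is then a $2$-group, which is transitive on the quadrangle with kernel $Q_8$. It must normalise a subgroup of order $4$ in this kernel, and the semidihedral group $W_u$ normalises only $T$. So $W$ normalises $T$, and $T$ is the intersection of the kernel with the socle of both $G_u$ and $G_{f(\infty)}$. This proves the claim.

It follows that $\sigma^F_{\infty0}\in\PGaL_2(q)$. This element fixes $\infty$ and $0$ and centralises $T$, so it is $h_{\infty0}(\lambda)$ for some $\lambda$. The statements about curvature now follow from \eqref{e:hol} and the $2$-transitivity of $\PSL_2(q)$. By vertex-transitivity, there are frames of curvature $\lambda$ and $\lambda^{-1}$ at the same vertex. They differ by an element of $\PGaL_2(q)$, which gives the last assertion.
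\end{proof}

\subsection{The possible curvatures}

Assume that $\Gamma$ is not flat, fix $\lambda$ as above, and put $\nu:=\lambda^{-1}$. Given a frame $F$, a word $(a_1,\ldots,a_k)$ over $\Omega$ leads to the base vertex of $Fm_{a_1}\cdots m_{a_k}$. For $\kappa\in\{\lambda,\nu\}$, write $w\equiv_\kappa w'$ if $w$ and $w'$ lead to the same vertex from every frame of curvature $\kappa$. This relation is invariant under $\PGL_2(q)$, acting letter by letter, and
\begin{equation}\label{e:rules}
(a,a,w)\equiv_\kappa w,\qquad (a,b,w)\equiv_\kappa(b,a,h_{ab}(\kappa)w),\qquad (a,w)\equiv_\kappa(a,w')\iff w\equiv_{1/\kappa}w'.
\end{equation}
Let $K_\kappa(w)$ be the group of those $g\in\PGL_2(q)$ with $gw\equiv_\kappa w$. Put
\[J:=K_\nu(\infty,1,0),\qquad K(a):=K_\lambda(a,\infty,1,0).\]

\begin{lemma}\label{l:K}
\begin{itemize}
\item[(i)] $J$ contains $\varepsilon:z\mapsto1-z$, $\iota:z\mapsto\nu/z$ and $\rho:=\varepsilon\iota$. Also $J_a\leq K(a)$, and $gK(a)g^{-1}=K(g(a))$ for $g\in J$.
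\item[(ii)] $K(\infty)$ is the stabiliser of $\{0,1\}$. At most two elements of $K(a)$ fix both $a$ and $\infty$.
\item[(iii)] If $a\neq\infty,0,1$, then $K(a)$ contains the involution $\tau_a:z\mapsto a+\nu a(a-1)/(z-a)$.
\item[(iv)] Either $\nu^2-3\nu+1=0$, or $p=3$ and $\nu=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:rules}, the last two letters of any word may be interchanged, so $\varepsilon\in J$. Also $(\infty,1,0)\equiv_\nu(1,\infty,1-\nu)\equiv_\nu(1,1-\nu,\infty)$, so $\rho\in J$. The rest of (i) is immediate. Since $\Gamma$ is a rectagraph, the only words of length $2$ equivalent to $(1,0)$ are $(1,0)$ and $(0,1)$, and (ii) follows. For (iii), let $h:=h_{a\infty}(\lambda):z\mapsto a+\nu(z-a)$. Then
\[(a,\infty,1,0)\equiv_\lambda(\infty,a,h(0),h(1))=\tau_a(a,\infty,1,0).\]

The map $\rho^{-1}$ sends $1\mapsto\infty\mapsto0\mapsto\nu\mapsto\nu/(1-\nu)$. By (i) and (ii), $K(\nu)$ is the stabiliser of $\{0,\nu/(1-\nu)\}$. So $\tau_\nu(0)=\nu(2-\nu)$ lies in this set. If it equals $\nu/(1-\nu)$, then $\nu^2-3\nu+1=0$. Otherwise $\nu=2$, and $\tau_2$ must fix $-2$. Since $\tau_2(-2)=1$, we get $p=3$.
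\end{proof}

For $a\notin\{\infty,0,1,\nu,1-\nu\}$, the group $K(a)$ also contains the involutions $\tau'_a:=\iota\tau_{\nu/a}\iota$ and $\tau''_a:=\varepsilon\tau'_{1-a}\varepsilon$. Writing $(A,B,C)$ for the matrix $\left(\begin{smallmatrix}A&B\\C&-A\end{smallmatrix}\right)$, we have
\begin{align*}
\tau_a&=(a,\ (\nu-1)a^2-\nu a,\ 1),\\
\tau'_a&=(-a,\ a^2,\ \nu-1-a),\\
\tau''_a&=(\nu-1,\ a^2-a+1-\nu,\ \nu-2+a).
\end{align*}
The determinant of these three triples is
\begin{equation}\label{e:det}
(a^2-a)\bigl((\nu+1)(a^2-a)+\nu(\nu-1)(\nu-2)\bigr).
\end{equation}
The invariant $\mathrm{tr}^2/\det$ of $\tau_a\tau'_a$ is
\[\theta(a):=\frac{(\nu-1)^2}{\nu}\cdot\frac{(y(a)-1)^2}{y(a)},\qquad\text{where } y(a):=\frac{(a-1)(\nu-a)}{a}.\]
Since $\tau_a=\varepsilon\tau_{1-a}\varepsilon$, the invariant of $\tau_a\tau''_a$ is $\theta(1-a)$. Call $a$ \emph{generic} if the field $\F:=\F_p(\nu,a)$ satisfies $\F=\F_p(\theta(a))\neq\F_p$, and $\theta(a)^2-3\theta(a)+1\neq0$.

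\begin{lemma}\label{l:dickson}
If $a$ is generic, then $K(a)\cap\PGL_2(\F)$ preserves a pair of points of $\PG_1(\bar\F)$ that are interchanged by both $\tau_a$ and $\tau'_a$.
\end{lemma}

\begin{proof}
The element $\tau_a\tau_a'$ is semisimple of order greater than $5$, so $\tau_a$ and $\tau'_a$ interchange its two fixed points. Its invariant lies in no proper subfield of $\F$. By Dickson's classification of the subgroups of $\PGL_2(\F)$, our group either preserves this pair or contains $\PSL_2(\F)$. Since $|\F|\geq8$, the latter contradicts Lemma \ref{l:K}(ii).
\end{proof}

\begin{lemma}\label{l:golden}
If $\nu^2-3\nu+1=0$, then $q\in\{4,5\}$.
\end{lemma}

\begin{proof}
Here $\theta=y+y^{-1}-2$ and $(\nu-1)(\nu-2)=1$. Suppose that some generic $a$ satisfies
\begin{equation}\label{e:good}
y(1-a)\neq1,\qquad(\nu+1)(a^2-a)+\nu\neq0.
\end{equation}
Then $\tau_a\tau''_a$ has non-zero trace, so $\tau''_a$ also interchanges the two points of Lemma \ref{l:dickson}. The three matrices are thus simultaneously anti-diagonal, and hence linearly dependent. This contradicts \eqref{e:det}. It remains to find such an $a$ when $q\neq4,5$. Note that if $\nu\in\F_p$, then $\nu=\nu^{-1}$ by Lemma \ref{l:curv}, so $\nu=-1$ and $p=5$.

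If $p\neq2,5$, take $a=1/2$. Then $y(a)=y(1-a)=1/2-\nu$ and $\theta(a)=17/2-5\nu$. As $\nu\notin\F_p$, we see that $\theta(a)\notin\F_p\cup\{\nu,3-\nu\}$, so $a$ is generic. The second expression in \eqref{e:good} is $(3\nu-1)/4\neq0$.

If $p=2$ or $5$, then $\F_q$ contains an extension of $\F_p(\nu)$ of prime degree $r$. First let $r$ be odd, and take $a\in\F_{p^r}\setminus\F_p$. Then $a$ satisfies no quadratic equation over $\F_p(\nu)$, so \eqref{e:good} holds. Also $\F_p(\nu,\theta(a))=\F$, since $\theta$ is a composite of maps of degree $2$. For $p=2$ we must also check that $\theta(a)\notin\F_{2^r}$. Otherwise the conjugate of $y(a)$ over $\F_{2^r}$ would be $y(a)^{-1}$. This gives $a^4+a^3+a^2+a+1=0$, which is impossible as $r$ is odd.

Finally let $r=2$. If $p=5$, take $a^2=2$. Then $\theta(a)=a-2$ and $y(1-a)=-2$, and the second expression in \eqref{e:good} is $-1$. If $p=2$, take $a^2+\nu^2a+1=0$, so that $a$ has order $5$. Then $y(a)=\nu^2/a$ has order $15$, so $\theta(a)\notin\F_4$. Further, $y(1-a)=1/(1+a)$ and $a^2+a=\nu a+1\notin\F_4$.
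\end{proof}

In the other case of Lemma \ref{l:K}(iv), the determinant \eqref{e:det} vanishes identically. We find a further element of $K(a)$ by passing through words of length $5$.

\begin{lemma}\label{l:three}
If $p=3$ and $\nu=-1$, then $q\in\{3,9\}$.
\end{lemma}

\begin{proof}
Replace the coordinate $z$ by $z+1$, so that the word $(\infty,1,0)$ becomes $w=(\infty,-1,1)$. In the new coordinate, $\tau_a(z)=a-(a^2-1)/(z-a)$, and $\varepsilon\rho^2\in J$ is the map $j:z\mapsto1/z$. Let $a\in\F_q\setminus\F_3$, and put
\[c:=-a-1/a,\qquad e:=1/a-a,\qquad k:=\tau_a\,j\tau_{1/a}j\in K(a).\]
Then $kj=\tau_aj\tau_{1/a}$ fixes $\infty$ and maps $1/a\mapsto c\mapsto a$, so it is the translation $z\mapsto z+e$. In particular, $k(a)=c$.

Hence $(a,w)\equiv(c,kw)\equiv(c,kjw)$. Put $g:=h_{ac}(-1)kj$. By \eqref{e:rules},
\[w\equiv(a,a,w)\equiv(a,c,kjw)\equiv(c,a,gw).\]
Thus $(c,w)\equiv(a,gw)=g(c,w)$, and so $g\in K(c)$. Now $g$ maps $c\mapsto a\mapsto\infty\mapsto1/a\mapsto c$. Since $c^2-1=e^2$, the involution $\tau_c$ interchanges $c$ with $\infty$ and $a$ with $1/a$. So $g^2=\tau_c$, and $\tau_c$ cannot interchange the two points of a $g$-invariant pair. By Lemma \ref{l:dickson}, it is impossible that $c$ is generic with $\F_3(c)=\F_3(a)$.

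The invariant of $\tau_c\tau_c'$ is a function of $a$ which is a composite of three rational maps of degree $2$ over $\F_3$. If $q>9$, then $\F_q$ contains $\F_{3^r}$ for an odd prime $r$, or contains $\F_{81}$. In the first case, the invariant generates $\F_{3^r}$ for every $a\in\F_{3^r}\setminus\F_3$. In the second, at most $8\cdot10$ of the $82$ points of $\PG_1(81)$ are mapped into $\PG_1(9)$, so the invariant generates $\F_{81}$ for some $a\in\F_{81}$. Both cases are impossible.
\end{proof}

\subsection{Identifying the graphs}

\begin{lemma}\label{l:gew}
The universal cover of the Gewirtz graph $\Sigma$ has a cyclic deck group of order $4$.
\end{lemma}

\begin{proof}
Identify $\Sigma(u)$ with $\PG_1(9)$ and $\Sigma_2(u)$ with the set of $2$-subsets, and let $i^2=-1$. The stabiliser in $\PGaL_2(9)$ of $x_0=\{\infty,0\}$ has orbits of lengths $4$, $8$ and $16$ on the pairs disjoint from $x_0$. Hence the eight neighbours of $x_0$ in $\Sigma_2(u)$ are the pairs $\{c,ic\}$. They fall into two \emph{classes}, according to whether $c$ is a square. These classes are generated by the relation of having a common point, so they are defined at every vertex of $\Sigma_2(u)$.

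The quadrangles through $u$ form a contractible subcomplex containing all vertices. So the deck group has a generator $[y,x]=[x,y]^{-1}$ for each arc of $\Sigma_2(u)$. The relations are $[y,x]=[y',x]$ whenever $y$ and $y'$ are in the same class at $x$, together with one relation for each quadrangle of $\Sigma_2(u)$.

The group $\PGL_2(9)$ is transitive on these arcs. The stabiliser of the class of $\{1,i\}$ at $x_0$ is $D=\langle z\mapsto iz,\ z\mapsto1/z\rangle\leq\PSL_2(9)$. The involution $z\mapsto(z-i)/(z-1)$ interchanges $\{1,i\}$ and $x_0$, and lies outside $\PSL_2(9)$. Together with $D$ it generates $\PGL_2(9)$, since the maximal overgroups of $D$ are $\PSL_2(9)$ and the stabiliser of $x_0$. The relations of the first kind therefore say precisely that each generator is $\gamma$ or $\gamma^{-1}$, according to the $\PSL_2(9)$-orbit of the arc.

Let $(y,x,y',x')$ be a quadrangle in $\Sigma_2(u)$. Then $y$ and $y'$ are disjoint. Taking $x=x_0$ and $y=\{1,i\}$, we find that they lie in the same class at $x$ if and only if their cross-ratio is $-1$. The same then holds at $x'$. So the two halves of the quadrangle contribute $1$ and $1$, or $\gamma^{\pm2}$ and $\gamma^{\pm2}$. Each relation is thus trivial or is $\gamma^4=1$. Since $\tilde\Sigma$ is finite, the result follows.
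\end{proof}

\begin{prop}\label{p:rect}
If $\Gamma$ is not flat, then it is the graph of Theorem $\ref{thm:girth4}$(iii) with $d=2$, or a graph of Theorem $\ref{thm:girth4}$(v) or (vi).
\end{prop}

\begin{proof}
By Lemmas \ref{l:K}, \ref{l:golden} and \ref{l:three}, $q\in\{3,4,5,9\}$, and $q$ determines $\lambda$ up to a field automorphism. Homotopy of walks is generated by the first two rules of \eqref{e:rules}, applied at any position of a word. So $q$ determines $\tilde\Gamma$. We apply Lemma \ref{l:K} to $\tilde\Gamma$, noting that every geodesic word of length $3$ is an image of $(\infty,1,0)$ under $\PGL_2(q)$.

If $q=3$ or $4$, then $\rho$ is a cycle of length $n$, so $c_3=n$. Thus $\tilde\Gamma$ is the incidence graph of a symmetric $2$-$(7,4,2)$ or $2$-$(11,5,2)$ design, and these designs are unique.

If $q=5$, then $\rho$ has a $5$-cycle containing $\infty$, so $c_3\geq5$ and $|\tilde\Gamma_3(u)|\leq12$. For $a$ in this cycle, $(a,\infty,1,0)$ is equivalent to a word of length $2$. For the remaining point $a$, the group $K(a)\geq\langle\rho,\tau_a\rangle$ is transitive on $\Omega$. Hence $\tilde\Gamma$ has diameter at most $4$, and at most $2(6+12)=36$ vertices. The hexacode graph is not flat, by Lemma \ref{l:flat}, so it equals $\tilde\Gamma$. In these three cases, a proper quotient of $\tilde\Gamma$ has fewer than $1+n+\binom n2$ vertices, so $\Gamma=\tilde\Gamma$.

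Let $q=9$. The Gewirtz graph $\Sigma$ is not flat, so $\tilde\Gamma=\tilde\Sigma$ has $224$ vertices. Write $\Sigma=\tilde\Gamma/N$ and $\Gamma=\tilde\Gamma/M$. Then $|M|\leq224/56=4$. Let $S\simeq\PSL_2(9)$ be the socle of a vertex stabiliser in $\Aut(\tilde\Gamma)$. It normalises $M$ and $N$, and hence centralises them. The centraliser of $S$ is semiregular on the fixed vertices of $S$, which lie in one fibre over $\Sigma$. So this centraliser is $N$, and $M\leq N\simeq C_4$.
\end{proof}

\section{Graphs with girth $4$}\label{s:girth4}

Let $\Gamma$ be connected with girth $4$ and finite valency $n\geq3$, and let $G=\Aut(\Gamma)$.

\begin{lemma}\label{l:equiv}
$\Gamma$ is $4$-CH if and only if it is locally $3$-transitive.
\end{lemma}

\begin{proof}
The connected induced subgraphs of order $4$ are claws, paths and quadrangles. The condition on claws is local $3$-transitivity. Assume that it holds, and let $(u,v)$ be an arc. Then $G_{uv}$ is $2$-transitive on $\Gamma(u)\setminus\{v\}$ and on $\Gamma(v)\setminus\{u\}$. The inner product of the two permutation characters is at most $2$, so $G_{uv}$ has at most two orbits on the product of these sets. Either $\Gamma=K_{n,n}$, or these orbits are the adjacent and the non-adjacent pairs. In both cases $\Gamma$ is $4$-CH.
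\end{proof}

Now assume that $\Gamma$ is locally $3$-transitive. Regard $\Gamma(u)$ and $\Gamma_2(u)$ as the points and blocks of a design $\mathcal D$. It has $n(n-1)/c_2$ blocks, each of size $c_2$.

\begin{lemma}\label{l:design}
If $3\leq c_2\leq n-2$, then $\mathcal D$ is the design of hyperplanes of $\mathrm{AG}_d(2)$ with $d\geq3$, the Hadamard $3$-$(12,6,2)$ design, or the Steiner system $S(3,6,22)$.
\end{lemma}

\begin{proof}
The derived design at $v$ is a $2$-design with $n-1$ points and block set $\Gamma(v)\setminus\{u\}$. So it is symmetric, and Theorem \ref{thm:kan} applies. Since $c_2$ divides $n(n-1)$, the designs on $176$ and $4^j$ points and their complements are excluded, and $n=12$ forces $c_2=6$. In the projective case, Theorem \ref{thm:3t} shows that $r=2$ or $(d,r)=(3,4)$, and divisibility gives $c_2=2^{d-1}$ or $6$ respectively. Each of these symmetric designs has a unique extension up to isomorphism.
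\end{proof}

\begin{lemma}\label{l:HS}
Suppose that $\mathcal D=S(3,6,22)$, and that disjoint blocks are not at distance $2$ in $\Gamma$. Then $\Gamma$ is the Higman--Sims graph or its bipartite double.
\end{lemma}

\begin{proof}
Recall that a block meets $60$ blocks in two points and is disjoint from the other $16$, and that exactly four blocks are disjoint from two given blocks that meet. If $\Gamma$ has diameter $2$, then it is strongly regular with parameters $(100,22,0,6)$. So assume otherwise. By Lemma \ref{l:equiv}, every induced path of length $3$ is a geodesic. Hence $\Gamma_2(u)$ has no edges, and $G_u$ is transitive on $\Gamma_3(u)$.

Let $x\in\Gamma_3(u)$. The blocks adjacent to $x$ meet pairwise in two points, and each point that they cover lies on six of them. So there are $1+6\cdot5/2=16$ such blocks, and they cover $16$ points. Let $\bar x$ be the set of the other six points, and suppose that $n_i$ blocks meet $\bar x$ in $i$ points. By inclusion--exclusion, $6+n_4+4n_5+10n_6$ blocks are disjoint from $\bar x$, while $4n_4+10n_5+20n_6\leq20$. Thus $\bar x$ is a block. As $|\Gamma_3(u)|=77$, the map $x\mapsto\bar x$ is a bijection onto the blocks.

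The set $\Gamma_2(x)$ consists of $16$ points, the $60$ vertices $x'$ for which $\bar x'$ meets $\bar x$ in two points, and one more vertex $z$. The group $G_{ux}$ fixes $z$, but fixes no point and no block other than $\bar x$. So $z\notin\Gamma(u)\cup\Gamma_3(u)$. Applying the previous paragraph with $u$ and $x$ interchanged, we see that the six neighbours of $x$ outside $\Gamma_2(u)$ are adjacent to $z$. Each $x'$ has only four common neighbours with $x$ in $\Gamma_2(u)$, so it is adjacent to two of these six, and $z\in\Gamma_2(x')$. It follows that $u^*:=z$ is independent of $x$.

Now $\Gamma(u)\cup\Gamma_3(u)\cup\{u^*\}$ is a component of the distance-$2$ graph. So $\Gamma$ is bipartite of order $200$, with $\Gamma_5(u)=\{u^*\}$ and $\Gamma_4(u)=\Gamma(u^*)$. Hence $u\mapsto u^*$ is an automorphism. The quotient by it is strongly regular with parameters $(100,22,0,6)$, and $\Gamma$ is its bipartite double.
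\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:girth4}$]
The first assertion is Lemma \ref{l:equiv}. The graphs listed are locally $3$-transitive: this is well known apart from the fourfold cover, where it follows by lifting automorphisms. Conversely, let $\Gamma$ be locally $3$-transitive. If $c_2=2$, apply Lemma \ref{l:flat} and Proposition \ref{p:rect}. If $c_2=n$, then $\Gamma=K_{n,n}$. So let $3\leq c_2\leq n-1$.

Suppose that any two blocks are at distance $2$. Then the distance-$2$ graph is a disjoint union of complete graphs. So $\Gamma$ is the incidence graph of a $2$-transitive symmetric design with parameters $(1+n(n-1)/c_2,\,n,\,c_2)$. If $c_2=n-1$, then $\Gamma=K_2\times K_{n+1}$. Otherwise, by Lemma \ref{l:design}, the parameters are $(2^{d+1}-1,2^d,2^{d-1})$, $(23,12,6)$ or $(78,22,6)$, and Theorem \ref{thm:kan} gives (iii).

In the remaining case some blocks are disjoint, so Lemma \ref{l:design} applies. For each of its designs, $G_u$ is transitive on the pairs of disjoint blocks, so no such pair is at distance $2$. By Lemma \ref{l:HS}, we may assume that $\mathcal D$ is a Hadamard $3$-design. The distance-$2$ graph is then locally $K_{(n-1)[2]}$, so its components are isomorphic to $K_{n[2]}$. Hence $\Gamma$ is bipartite, and each half consists of $n$ pairs of vertices with complementary neighbourhoods. Thus $\Gamma$ is the Hadamard graph determined by $\mathcal D$, and (iv) holds.
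\end{proof}

\section{Locally disconnected graphs with girth $3$ and $c_2=1$}\label{s:thick}

Let $\Gamma$ be a finite connected locally $(t+1)\cdot K_s$ graph with $s\geq2$ and $c_2=1$, and let $G=\Aut(\Gamma)$.

\subsection{The case where $t=1$}

\begin{prop}\label{p:t1}
If $t=1$, then $\Gamma$ is $4$-CH if and only if Corollary $\ref{cor:all}$(iv) holds.
\end{prop}

\begin{proof}
By \cite[Lemmas 9.1 and 9.2]{DFPZ}, $\Gamma$ is the line graph of a graph $\Sigma$ with valency $s+1$, and $\Gamma$ is $4$-CH if and only if $\Sigma$ is $5$-CH with girth at least $6$. If so, then $\Sigma$ is $4$-arc-transitive and $s\leq4$ by \cite[Theorem 9.4]{DFPZ}, and the condition on stars gives local action $S_{s+1}$.

Conversely, such a graph $\Sigma$ has girth at least $6$, and paths and stars satisfy the required condition. Only the tree with degrees $3,2,1,1,1$ remains. Since $s^3\nmid s!$, the group $\Aut(\Sigma)_u^{[1]}$ is non-trivial. It therefore acts non-trivially, and hence transitively, on $\Sigma(v)\setminus\{u\}$ for $v\in\Sigma(u)$. This deals with the last tree.
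\end{proof}

\subsection{The case where $t\geq2$}

Let $\Delta$ be the incidence graph of the points and lines, which has girth at least $10$. Let $\{x,\ell\}$ be a flag, with $x$ a point. A connected induced subgraph of $\Gamma$ of order $4$ is a clique, a claw, a triangle with a pendant edge, or a path. So $\Gamma$ is $4$-CH if and only if the following hold.
\begin{itemize}
\item[(H1)] $G_\ell$ is $\min(4,s+1)$-transitive on $\ell$.
\item[(H2)] $G_x$ is transitive on the ordered triples of pairwise non-adjacent neighbours of $x$.
\item[(H3)] $G_x$ is transitive on the triples $(a,b,c)$ in $\Gamma(x)$ whose only edge is $\{a,b\}$.
\item[(H4)] $G$ is transitive on the $6$-arcs of $\Delta$ that start at a point.
\end{itemize}
These conditions can be tested in the tree that covers $\Delta$, so they depend only on the amalgam. We assume them throughout this subsection. Both local actions on $\Delta$ are then $3$-transitive.

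For a vertex $y$ of $\Delta$, call the sets $\Delta(z)\setminus\{y\}$ with $z\in\Delta(y)$ the \emph{branches} at $y$. By (H4),
\begin{equation}\label{e:4arc}
G_y\text{ is transitive on the ordered pairs of vertices from different branches at }y.
\end{equation}
Call $y\in\{x,\ell\}$ \emph{diagonal} if $E=G_y^{[2]}$, that is, if $E\unlhd G_y$. We will show that neither vertex is diagonal. We often use the fact that a subgroup of $G_{x\ell}$ which is normal in $G=\langle G_x,G_\ell\rangle$ is trivial.

\begin{lemma}\label{l:diag}
If $y$ is diagonal, then $V:=G_y^{[1]}/E$ is trivial, or is abelian and regular on each branch.
\end{lemma}

\begin{proof}
Let $V\neq1$. It acts faithfully on each branch as a normal subgroup of a $2$-transitive group. We claim that two of these actions are equivalent. If $V$ is insoluble, then it is almost simple and $2$-transitive, and the claim holds because there are at least three branches.

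Otherwise $V=W{:}V_w$ for each $w$ in any branch, where the Fitting subgroup $W$ is a regular $p$-group. If $V_w\neq1$, then $R:=O_r(V_w)\neq1$ for some prime $r\neq p$. Since $R$ fixes only $w$ in its branch, $V_w=N_V(R)$. But $R$ is a Sylow subgroup of the preimage of $O_r(V/W)$. So all of the groups $V_w$ are conjugate, and the claim holds.

Thus some $V_w$ fixes a vertex in another branch. By \eqref{e:4arc} it fixes all of that branch, so $V_w=1$.
\end{proof}

\begin{lemma}\label{l:sol}
We have $s\leq4$, $G_\ell^{\Delta(\ell)}=S_{s+1}$ and $\PSL_2(t)\leq G_x^{\Delta(x)}\leq\PGaL_2(t)$.
\end{lemma}

\begin{proof}
Otherwise we can write $\{x,\ell\}=\{y,z\}$ where $G_{yz}^{\Delta(z)}$ is almost simple, with socle $S$ say.

Suppose that $y$ is diagonal. Then $G_y^{[1]}=E$ by Lemma \ref{l:diag}, so $G_{yz}^{\Delta(z)}$ is a quotient of $G_{yz}^{\Delta(y)}$. The latter is then almost simple too, so $G_y^{[1]}=G_z^{[1]}=1$. By (H4), the actions of $G_{x\ell}$ of degrees $s$ and $t$ are inequivalent. By (H1) and Theorem \ref{thm:3t}, $(s,t)$ is $(6,6)$, $(7,15)$ or $(8,15)$. In each case $s^3t^2\nmid s!$, contradicting (H4).

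So $y$ is not diagonal. The last term of the derived series of $G_y^{[1]}/G_y^{[2]}$ is a subdirect product of copies of $S$ indexed by $\Delta(y)$. As $G_y$ is primitive on $\Delta(y)$, it is a single diagonal subgroup or the full product. The first possibility would make $y$ diagonal. Hence the socle of $E/G_y^{[2]}$ is a direct product of copies of $S$ indexed by $\Delta(y)\setminus\{z\}$.

By Theorem \ref{thm:TW}, $E\unlhd G_z$ and $G_y^{[2]}$ is the soluble radical of $E$. So every branch at $z$ is in canonical bijection with the same set of simple factors. This contradicts \eqref{e:4arc}.
\end{proof}

\begin{lemma}\label{l:x}
The point $x$ is not diagonal.
\end{lemma}

\begin{proof}
Suppose that it is. Let $V=G_x^{[1]}/E$, and let $B_1,B_2,B_3$ be branches at $x$. By (H2), the stabiliser $C$ of three lines in $G_x^{\Delta(x)}$ is transitive on the $V$-orbits in $B_1\times B_2\times B_3$. If $V$ is regular, then this set of orbits is the product of $(B_1\times B_2)/V$ and $(B_1\times B_3)/V$. So in both cases of Lemma \ref{l:diag}, $C$ is transitive on the product of two $C$-sets of size $s$. This is impossible, because $C$ is cyclic by Lemma \ref{l:sol}.
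\end{proof}

The next proof uses the critical pair method of Goldschmidt \cite{Gol} and Stellmacher \cite{Ste}.

\begin{lemma}\label{l:l}
The line $\ell$ is not diagonal.
\end{lemma}

\begin{proof}
Suppose that it is, and let $V=G_\ell^{[1]}/E$ and $A=G_x^{[1]}$. By \eqref{e:4arc}, $t^2$ divides $|V|(s-1)!$. Since $t$ is a prime power, Lemma \ref{l:diag} gives $|V|=t$ and $(s,t)\in\{(3,2),(4,2),(4,3)\}$. In the case $(4,2)$, the subgroup $G_{x\ell}/E=V\times A/E$ has odd index in $G_\ell/E$. So $G_\ell/E\simeq2\times S_5$ by Gasch\"utz's theorem. The normal subgroup $A_5$ then has two orbits on the ten lines meeting $\ell$, each meeting every branch, contrary to \eqref{e:4arc}.

In the other two cases $A/E$ is $S_3$ or $A_4$. Let $p$ be the prime dividing $s$. Then $A/G_x^{[2]}$ has a normal Sylow $p$-subgroup and no non-trivial normal $p'$-subgroup. By Theorem \ref{thm:TW} and Lemma \ref{l:x}, $G_x^{[2]}$ is an $r$-group for a prime $r$. If $r\neq p$, then $G_x^{[2]}=O_r(A)=O_r(E)$ is normal in $G$, and so trivial.

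Thus $A$ has a normal Sylow $p$-subgroup $Q_x$. Put $Q_\ell:=Q_x\cap E=O_p(E)\unlhd G_\ell$. The group $Q_x/Q_\ell$ is regular on $\ell\setminus\{x\}$, and $G_{x\ell}$ acts irreducibly on it. Since $G_x^{\Delta(x)}$ is sharply $3$-transitive, (H2) shows that $A$, and hence $Q_x$, is transitive on the product of any three branches. Therefore
\begin{equation}\label{e:distinct}
Q_\ell\cap Q_m\not\leq Q_{m'}\quad\text{for distinct lines $\ell,m,m'$ on $x$.}
\end{equation}

Let $Z_x:=\Omega_1(Z(Q_x))$. If $Z_x\not\leq Q_\ell$, then an element centralising $Q_\ell$ moves a point of $\ell$. So $Q_\ell\cap Q_m=Q_\ell\cap Q_{m'}$ for one pair of lines $m,m'$ in different branches at $\ell$, and hence for all such pairs. This contradicts \eqref{e:distinct}. So $Z_\ell:=\langle Z_x:x\in\ell\rangle$ lies in $\Omega_1(Z(Q_\ell))$. Also $Z_\ell\neq Z_x$, so $C_{Q_x}(Z_\ell)=Q_\ell$.

Choose $b$ minimal such that some arc $(\ell_0,x_1,\ldots,x_{b-1},\ell_b)$ has $Z_{\ell_0}\not\leq Q_{\ell_b}$, and call such arcs \emph{critical}. Write $Z_i$ for $Z_{\ell_i}$. By minimality, $Z_0\leq Q_{x_{b-1}}$ and $Z_b\leq Q_{x_1}$. So $[Z_0,Z_b]\neq1$, and the reverse arc is also critical. We claim that
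\begin{equation}\label{e:crit}
Q_{x_{b-1}}=Q_{\ell_b}Z_0,\qquad Q_{x_1}=Q_{\ell_0}Z_b.
\end{equation}
If the first equation fails, then $s=4$, and any $z\in Z_b\setminus Q_{\ell_0}$ centralises a subgroup of index $2$ in $Z_0$. The product of $z$ with a suitable conjugate induces a $5$-cycle on $\ell_0$ and centralises a subgroup of index at most $4$ in $Z_0$. Its $5$-part then centralises $Z_0$, so $Z_0=Z_{x_1}$, a contradiction. The second equation follows by symmetry.

Suppose that $b=2$. For lines $\ell\neq m$ on $x$, we have $Q_\ell=(Q_\ell\cap Q_m)Z_\ell$ by \eqref{e:crit}. So $\Phi(Q_\ell)=\Phi(Q_\ell\cap Q_m)=\Phi(Q_m)$ is normal in $G$, and is trivial. Since $Q_x=Q_\ell Q_m$, we get $Q_\ell\cap Q_m\leq Z_x\leq Q_{m'}$, contrary to \eqref{e:distinct}.

Thus $b\geq4$. Extend a critical arc backwards to an arc $(m,x,\ell_0,\ldots,\ell_b)$. Suppose that $Z_m\leq Q_{\ell_{b-2}}$. Then $[Z_m,Z_b]\leq Z_0$ by \eqref{e:crit}. So $Z_b$ normalises $Z_mZ_0$, and it moves $x$. By \eqref{e:4arc}, the group $Z_mZ_0$ is the same for all lines $m\neq\ell_0$ meeting $\ell_0$. By connectedness it is normal in $G$, a contradiction.

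Hence $(m,x,\ell_0,\ldots,\ell_{b-2})$ is critical, and \eqref{e:crit} gives
\[R:=[Z_m,Q_x]=[Z_m,Z_{b-2}]=[Q_{x_{b-3}},Z_{b-2}]\neq1.\]
The last expression does not depend on the choice of $(m,x)$. Varying $m$ shows that $G_x$ normalises $R$. Varying $x$ then shows that $R\unlhd G$, a final contradiction.
\end{proof}

\begin{prop}\label{p:BN}
The hypotheses of Theorem $\ref{thm:DS}$ hold.
\end{prop}

\begin{proof}
By Theorem \ref{thm:TW} and the last three lemmas, $E$ is a $p$-group and $G_{x\ell}$ is soluble. Let $\{y,z\}=\{x,\ell\}$ and $q_y=|\Delta(y)|-1$. The group $Q_y:=O_p(G_y^{[1]})$ contains $E$, and $y$ is not diagonal. So $Q_y$ induces the translation group on each branch at $y$. Hence $s$ and $t$ are powers of $p$, and $Q_y=O_p(G_y)$.

The group $O_{p'}(G_y^{[1]})$ acts trivially on each branch, so it lies in $E$ and is trivial. The group $C_{G_y}(Q_y)$ normalises $E$, so it is not transitive on $\Delta(y)$. It therefore lies in the soluble group $G_y^{[1]}$, and hence in $Q_y$.

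Let $G_y^*:=\langle Q_z^{G_y}\rangle Q_y$. Since $[G_y^{[1]},Q_z]\leq E\leq Q_y$, the group $G_y^*/Q_y$ is a central extension of $\PSL_2(q_y)$. It is generated by $p$-elements and has no non-trivial normal $p$-subgroup. So the kernel is a quotient of the $p'$-part of the Schur multiplier, and $G_y^*/Q_y$ is $\SL_2(q_y)$ or $\PSL_2(q_y)$. The remaining conditions hold because this group acts naturally on $\Delta(y)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:thick} and the corollaries}

\begin{proof}[Proof of Theorem $\ref{thm:thick}$]
By Proposition \ref{p:BN}, we must decide which amalgams of Theorem \ref{thm:DS} satisfy (H1)--(H4).

\emph{Groups of Lie type.} We test the conditions in the generalised polygon; see \cite{VM} for the facts used. In a projective plane or a generalised quadrangle, the ends of a $6$-arc can be at different distances, so (H4) fails. In the Moufang hexagons, (H3) and (H4) hold by the transitivity properties of the root groups and the torus. Condition (H1) says that $s\leq4$, and that $X$ induces the field automorphism of $\F_4$ when $s=4$.

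In the split Cayley hexagon, $\{x\}\cup\Gamma(x)$ is a projective plane. Three points from different branches may or may not be collinear in this plane, so (H2) fails. This hexagon is self-dual for $q=3$. We are left with its dual for $q\in\{2,4\}$, and the hexagons of order $(q,q^3)$ for $q\leq4$. For $G_2(2)$, condition (H2) holds by \cite[Proposition 9.6]{DFPZ}.

In the other cases, $G_x$ is $3$-transitive on $\Delta(x)$, and $Q_x/Z(Q_x)$ is an irreducible module of dimension $4$ or $8$ over $\F_q$. The kernel of its action on a branch is a hyperplane. If three of these hyperplanes were dependent, then by $3$-transitivity they would all contain a common subspace of codimension at most $2$, contradicting irreducibility. So $Q_x$ is transitive on the product of three branches, and (H2) holds.

\emph{The remaining amalgams.} We use three observations.
\begin{itemize}
\item[(a)] If $t\leq3$, then (H2) implies that $s^3$ divides $|G_x^{[1]}:G_x^{[2]}|$.
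\item[(b)] If $s=t=2$, then (H2) holds if and only if $Q_\ell'\not\leq G_x^{[2]}$. Indeed, $Q_\ell/G_x^{[2]}$ is $D_8$ when (H2) holds, and has order at most $4$ otherwise.
\item[(c)] Suppose that $s=2$, that \eqref{e:4arc} holds for $y=\ell$, and that $G_x^{[3]}\neq G_x^{[4]}$. Then (H4) holds, and (H1) and (H3) follow. Indeed, for an arc $(x_0,\ell_1,\ldots,x_6)$, the group $G_{x_2}^{[3]}$ moves only $x_6$, and $G_{x_4}^{[3]}$ moves only $x_0$.
\end{itemize}
For $G_2(2)'$, observation (a) forces $Q_x\simeq4\circ Q_8$. Then $Q_\ell$ is abelian, so (H2) fails by (b).

Consider $\J_2$ and $\J_2{:}2$. If $x=\alpha$, then $Z_x=\Phi(Q_x)\leq G_x^{[2]}$, so $|G_x^{[1]}:G_x^{[2]}|$ divides $96$, and (H2) fails by (a). Let $x=\beta$. By (A4), $G_x^{[2]}=Z_x$, and $Q_x$ induces the even weight subgroup of $2^5$ on the five branches. So (H2) holds. By irreducibility, $Q_\ell\cap Q_x$ acts non-trivially on the other branches at $\ell$. It is normalised by $G_\ell^{[1]}$, which induces at least $A_4$ on each of them, so \eqref{e:4arc} holds for $\ell$. Also $Z_x\leq\Phi(Q_\ell)\leq G_\ell^{[2]}$ for every line $\ell$ on $x$, so $Z_x\leq G_x^{[3]}$. But $Z_x\not\leq Z_{x'}=G_{x'}^{[2]}$ for $x'\in\Gamma(x)$. Thus (c) applies.

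Now consider the amalgams of (A2). Here $[V_\beta,Q_\beta]\leq Z_\beta$, so $C_{Q_\beta}(V_\beta)$ has index at most $p^2$ in $Q_\beta$. It lies in $G_\beta^{[2]}$. So $x=\alpha$ by (a).

Suppose that the type is $\mathrm{Th}$ and that (H2) holds. An involution $j\in G_x^{[1]}$ lies outside $E$, so it induces a transposition on each branch at $x$, and inverts $Q_x/G_x^{[2]}$. This $\GL_2(3)$-module therefore has even dimension. By (a), it is the full product $3^4$ of the groups induced on the branches. So $|G_x^{[2]}|=3^5$.

The element $j$ inverts $Z_x$ and is not a scalar on $V_\ell/Z_\ell$, so it centralises $V_\ell/Z_x$. Put $U:=\langle V_m:m\in\Delta(x)\rangle$. Then $U/Z_x$ is a faithful $\F_3S_4$-module, so $|U|\geq3^5$. By (A2), $U\leq G_x^{[3]}$. Hence $G_x^{[2]}=U\leq G_\ell^{[2]}$. In $3^4$, the group $Q_\ell$ centralises one factor, and $E$ covers the other three. Therefore
\[[Q_x,Q_\ell]\leq[E,Q_\ell]G_x^{[2]}\leq G_\ell^{[2]}.\]
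So $Q_x$ normalises $Q_\ell\cap Q_{x'}$ for each $x'\in\ell$, and these subgroups all coincide. Then $E\unlhd G_\ell$. But $E=C_{Q_\ell}(Z_x)$ would then centralise $V_\ell$, so $Q_\ell$ would centralise a subgroup of order $9$ in $V_\ell$. This contradicts $|Z_\ell|=3$.

For $\M_{12}$, we have $Q_\ell'=Z_\ell\leq G_x^{[2]}$, so (H2) fails. However, the groups $Q_\ell\cap Q_x=C_{Q_\ell}(Z_x)$ for $x\in\ell$ are distinct, since $Q_\ell$ is extraspecial. So (c) applies to $\M_{12}$, and hence to $\M_{12}{:}2$.

It remains to prove (H2) for $\M_{12}{:}2$. We may work in the coset graph of $G=\M_{12}{:}2$. Put $M=\M_{12}$ and $P=Q_\ell\cap M\simeq2^{1+4}$. Then $M_\ell^{[2]}=C_P(V_\ell)=V_\ell$. By (A2), $V_\ell\not\leq M_\ell^{[3]}$, so $M_\ell^{[3]}=Z_\ell$. If (H2) failed, then (b) would give $Q_\ell'\leq M_\ell^{[3]}=Z(P)$. Then $Q_\ell$ would induce inner automorphisms on $P$, and some element outside $M$ would centralise $P$. This contradicts (A3).

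Finally, for each of the eleven types, $X_x*_{X_{x\ell}}X_\ell$ is virtually free. So it has finite quotients whose coset graphs have arbitrarily large girth. The corresponding point graphs satisfy (H1)--(H4).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:all}$]
We may assume that the valency is at least $3$. For girth $3$, apply \cite[Theorems 1.2 and 1.4]{DFPZ}, Proposition \ref{p:t1} and Theorem \ref{thm:thick}. For girth $4$, apply Theorem \ref{thm:girth4}. For girth at least $5$, the connected induced subgraphs of order $4$ are the claws and the paths, and every $3$-arc is an induced path. This gives (v).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:5}$]
Let $\Gamma$ be $k$-CH with $k\in\{5,6\}$. By \cite{Kan77}, it has diameter at least $3$. By \cite[Lemma 3.14]{DFPZ}, its induced cycles other than triangles have length at least $k+2$. So $G$ is transitive on the $(2k-2)$-arcs of $\Delta$ that start at a point. For $k=5$, this excludes the hexagons, where the ends of an $8$-arc can be at distance $4$ or $6$. It excludes $\J_2$ and $\J_2{:}2$, as $s^4t^3=2^{10}$ does not divide $|G_{x\ell}|$. For $k=6$ it also excludes $\M_{12}{:}2$, as $s^5t^4=2^9>|G_{x\ell}|$.

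Conversely, let the type be $\M_{12}{:}2$. We again test transitivity in the coset graph of $G=\M_{12}{:}2$, with $M=\M_{12}$. Take an arc $(x_0,\ell_1,\ldots,\ell_7,x_8)$. Since $M$ satisfies (H4), the stabiliser of $(\ell_1,\ldots,x_6)$ is not contained in $M$. If it fixed $\ell_7$, then it would centralise $Z_{x_2}$, $Z_{x_4}$ and $Z_{x_6}$. These generate the $2$-group $\langle V_{\ell_3},V_{\ell_5}\rangle$ of order at least $16$, contrary to (A3). So $G$ is transitive on the arcs $(\ell_1,\ldots,\ell_7)$. The group $Z_{x_4}$ fixes such an arc, and its kernels on $\ell_1$ and $\ell_7$ are the distinct subgroups $Z_{\ell_3}$ and $Z_{\ell_5}$. Hence $G$ is transitive on the $8$-arcs that start at a point.

Next, $|M_x^{[2]}|\geq8=|M_\ell^{[2]}|$ and these groups are distinct, so $G_x^{[2]}\neq G_x^{[3]}$. As also $G_x^{[3]}\neq G_x^{[4]}$, the group $G_x^{[2]}$ is transitive on the $4$-arcs extending any given $2$-arc from $x$.

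Returning to $\Gamma$, we see that there are no induced pentagons, and that both trees of order $5$ that occur satisfy the required condition. Any other connected induced subgraph of order $5$ arises from one of order $4$ by adding the third point of a line. Thus $\Gamma$ is $5$-CH. Infinitely many examples arise as in the proof of Theorem \ref{thm:thick}.
\end{proof}

\end{document}
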